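\documentclass[a4paper,abstracton,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{On the number of $\alpha$-points of $q$-analogs of the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point of a putative $q$-analog of the Fano plane is an $\alpha$-point if the blocks through it induce a geometric spread.
Kiermaier proved that for $q$ prime or even, no hyperplane consists of $\alpha$-points.

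We show that for odd $q$, only $O(q^{5/2+\varepsilon})$ of the roughly $q^6$ points can be $\alpha$-points.
For every $q$, all but $O(q^2)$ of the $\alpha$-points lie in a bounded number of solids.
Moreover, for every $q\geq 3$ the non-$\alpha$-points form a blocking set with respect to the solids.
\end{abstract}

\section{Introduction}
A \emph{$q$-analog of the Fano plane} is a set $D$ of $3$-subspaces of $V=\F_q^7$, called \emph{blocks}, which covers every $2$-subspace exactly once.
No example is known, and no value of $q$ has been excluded.
The blocks through a point $P$ induce a line spread of $V/P$.
If this spread is geometric, $P$ is called an \emph{$\alpha$-point}.

Thomas \cite{Thomas} showed that $D$ has a non-$\alpha$-point.
Every hyperplane contains such a point if $q=2$, by Heden and Sissokho \cite{HS}, and more generally if $q$ is prime or even, by Kiermaier \cite{Kiermaier}.
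The latter result rests on the theorem that a hyperplane of $\alpha$-points yields a partition of the generalized quadrangle $W(q)$ into spreads.
Kurz \cite{Kurz} weakened the hypothesis of this theorem and proved that for $q=2$ there are at most $42$ $\alpha$-points.
This number was lowered to $22$ in \cite{TwentyTwo}.
Partial symplectic polarities are applied to $\alpha$-points in \cite{Partial}.

We bound the number of $\alpha$-points as $q$ grows.
For comparison, a hyperplane has about $q^5$ points and a solid about $q^3$.

\begin{theorem}\label{thm:count}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that a $q$-analog of the Fano plane with $q$ odd has at most $C_\varepsilon\, q^{5/2+\varepsilon}$ $\alpha$-points.
\end{theorem}

The first half of the proof works in every characteristic and locates the $\alpha$-points.

\begin{theorem}\label{thm:structure}
There is an absolute constant $C$ such that in every $q$-analog of the Fano plane, all but at most $Cq^2$ of the $\alpha$-points lie in a union of at most $C$ solids.
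\end{theorem}

The constants are not computed, so these theorems say nothing about small $q$.
The next one does.
Together with \cite{HS}, it also removes the restriction on $q$ from Kiermaier's blocking result.

\begin{theorem}\label{thm:block}
In a $q$-analog of the Fano plane with $q\geq 3$, every solid contains a non-$\alpha$-point.
\end{theorem}

The idea is that the spreads at many $\alpha$-points must come from a single alternating product.
This confines the $\alpha$-points to solids.
In a solid, the possible pairs of a point and a spread form a variety of dimension $5$, on which the $\alpha$-points are a clique in a graph of Paley type.
We bound the clique by a high moment of a character sum, as in Karatsuba's treatment of double sums.
The exceptional terms are controlled by Xu's method of stratification through moments \cite{Xu}.
Most of the geometric work goes into showing that the character is sufficiently nontrivial on every subvariety.

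\section{Preliminaries}
Throughout, $D$ is a $q$-analog of the Fano plane in $V$, and $K=\F_{q^2}$.
Points, lines, planes and solids are subspaces of dimension $1$, $2$, $3$ and $4$, while varieties have their usual dimension.
A point and a vector spanning it are often denoted by the same letter.
We extend scalars to $\Fb$ without change of notation, and a bar denotes the Frobenius conjugate.
Objects defined over $\F_q$ are called \emph{real}.

\subsection{Blocks, $\alpha$-points and flats}
A solid contains at most one block, and a $5$-subspace contains exactly $q^2+1$ blocks \cite[Sections~2.2 and~3]{Kiermaier}.
A geometric line spread of $\PG(5,q)$ is Desarguesian \cite{BC}.
So for an $\alpha$-point $x$, the space $V/x$ is a vector space over $K$ whose $1$-subspaces are the blocks through $x$.
We write $J_x$ for the multiplication by some element of $K\setminus\F_q$.
The block through $x$ and $y$ is $\spn{x,y,J_xy}$.
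The eigenspaces of $J_x$ are $U_x/x$ and $U'_x/x$, where $U_x$ and $U'_x$ are conjugate solids.

A real $5$-subspace $F\geq x$ is a \emph{flat of $x$} if $F/x$ is a $K$-subspace.
In the language of \cite{Kiermaier}, it is a $\beta$-flat with focal point $x$.
All blocks in $F$ pass through $x$, so by \cite[Lemmas~3.2 and~3.5]{Kiermaier}
\begin{equation}\label{eq:flat}
\text{two distinct $\alpha$-points have no common flat.}
\end{equation}

\subsection{Bounded varieties}\label{sec:bounded}
Varieties are reduced, and irreducibility is meant over $\Fb$.
A variety, constructible set or map is \emph{bounded} if it is described by $O(1)$ polynomials of degree $O(1)$ in $O(1)$ variables.
Implied constants never depend on $q$ or on the characteristic.
By elimination theory, images, closures, components and singular loci of bounded sets are bounded, and so are the loci where the fibres of a bounded map have a given dimension or are irreducible.
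We use the following standard facts.
\begin{enumerate}[(G1)]
\item A bounded set of dimension $d$ has $O(q^d)$ real points. A bounded irreducible real variety of dimension $d$ has $q^d+O(q^{d-1/2})$ real points \cite{LW}.
\item If the members of a bounded family of closed sets depend on only $d$ parameters, then $O(q^{id})$ of them are defined over $\F_{q^i}$. This is (G1) applied to their spaces of equations of a large bounded degree.
\item A unit on a product of two irreducible varieties is a product of units on the factors \cite{Rosenlicht}.
\item A quadratic form in at least three variables over $\F_q$ has a nontrivial zero (Chevalley--Warning).
\end{enumerate}

Twice we prove a statement about a set $A$ of real points of a bounded variety $Y$ by induction on $\dim Y$, for all bounds on the description of $Y$ at once.
The induction hypothesis takes care of the points in any bounded proper closed subset.
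The real points of a non-real component lie in its intersection with its conjugate.
So we may assume that $Y$ is real, irreducible, smooth and affine, and we may \emph{shrink} $Y$ to a bounded open subset.
We may also assume that $A$ is \emph{dense}, meaning that it lies in none of the bounded proper closed subsets arising in the proof.
Then a bounded condition which holds for all points of $A$, or all pairs of distinct points of $A$, holds generically.
Conversely, a generic condition on points holds on all of $Y$ after shrinking, and a generic condition on pairs holds for some pair from $A$.

\section{Proof of the theorems}

\subsection{Pairs of $\alpha$-points and linear sets}
Let $x\neq y$ be $\alpha$-points and $B$ the block through them.
The images of $U_x$ and $U'_x$ are complementary lines of $V/B$.
Let $\pi_x$ be the projection onto the first along the second.
Let $r_1,r_2$ be the eigenvalues of $\pi_x\pi_y$ on the image of $\pi_x$, and put
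\[
\Delta(x,y)=(r_1-r_2)^2 .
\]
The pair $\{r_1,r_2\}$ is symmetric in $x$ and $y$.

\begin{lemma}\label{lem:pair}
\begin{enumerate}[(a)]
\item The images of $U_x$ and $U_y$ in $V/B$ meet trivially, and $U_x\cap U_y$ is a point.
\item $r_1,r_2$ are conjugate elements of $K\setminus\F_q$. For odd $q$, $\Delta(x,y)$ is thus a non-square of $\F_q$.
\item On $V/B$ we have $\det(\lambda+sJ_x+tJ_y)=C_1C_2$, where $C_1\neq C_2$ are conjugate irreducible quadratic forms, monic in $\lambda$, which differ only in the coefficient of $st$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:flat}, $V/B$ is a simple module for the algebra $\F_q[J_x,J_y]$.
So this algebra is $\F_{q^4}$, $K^{2\times2}$ or $\F_q^{4\times4}$.
It is not $\F_{q^4}$, since its generators are quadratic.
The operator $(\pi_x-\pi_y)^2$ is real and commutes with $J_x$ and $J_y$.
It is not scalar, as otherwise $1,J_x,J_y,J_xJ_y$ would span the algebra.
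Hence the algebra is $K^{2\times2}$.
The eigenspaces $E_1,E_2$ of $(\pi_x-\pi_y)^2$ are conjugate lines, on which $J_x$ and $J_y$ have no common eigenvector.

This gives (a), because $B\cap U_x$ and $B\cap U_y$ are distinct lines of $B$.
On the image of $\pi_x$ we have $(\pi_x-\pi_y)^2=1-\pi_x\pi_y$, which gives (b).
For (c), let $C_i$ be the determinant on $E_i$.
It is irreducible as there is no common eigenvector, and its coefficient of $st$ determines $r_i$.
\end{proof}

A set $A$ of $\alpha$-points in a real subspace $W$ is called \emph{linear} if there is a real alternating bilinear map $\times\colon W\times W\to V$ such that, for a suitable choice of the $J_x$,
\[
J_xw\equiv x\times w \pmod{x}\qquad\text{for all }x\in A,\ w\in W .
\]
This refines the scalar alternating forms which appear in \cite{Kiermaier,Kurz}.
We put $Z=W\oplus\spn{e}$ and define $\Phi\colon\bigwedge^2Z\to V$ by
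\[
\Phi(x\wedge w)=x\times w,\qquad \Phi(e\wedge w)=w\qquad(x,w\in W).
\]
A subspace $E\leq W$ is a \emph{subalgebra} if $E\times E\subseteq E$.

\begin{lemma}\label{lem:linear}
Let $A$ be a set of $\alpha$-points in $W$ containing a basis $e_1,\dots,e_n$ of $W$.
Suppose that $J_xy+J_yx\in\spn{x,y}$ for all $x,y\in A$.
Then the points of $A$ with no zero coordinate form a linear set.
\end{lemma}

\begin{proof}
Let $e_i\times e_j$ be the unique vector congruent to $J_{e_i}e_j$ modulo $e_i$ and to $-J_{e_j}e_i$ modulo $e_j$.
For $x\in A$, the map $w\mapsto J_xw-x\times w$ from $W/x$ to $V/x$ sends each $e_i$ to a multiple of itself.
If $x$ has no zero coordinate, the only relation among the $e_i$ in $W/x$ involves all of them.
So the map is a scalar, which we subtract from $J_x$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $x\neq y$ belong to a linear set in $W$.
\begin{enumerate}[(a)]
\item If the block $B$ through $x,y$ lies in $W$, it is a subalgebra and contains a real line which is a subalgebra.
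\item A real plane $E\leq W$ through $x,y$ with $\dim(E+E\times E)\leq5$ is a block.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $x\times B\subseteq B$ and $y\times B\subseteq B$, so $B\times B\subseteq B$.
Now apply (G4) to the quadratic form $v\wedge w\mapsto v\wedge w\wedge(v\times w)$ on $\bigwedge^2B$.

(b) Otherwise $E+x\times E$ and $E+y\times E$ are flats of $x$ and of $y$.
Both equal $E+E\times E$, contrary to \eqref{eq:flat}.
\end{proof}

\subsection{Reduction to solids}
This subsection proves the following statement.

\begin{lemma}\label{lem:reduction}
Apart from $O(q^2)$ points, the set of $\alpha$-points is a union of $O(1)$ linear sets in solids.
\end{lemma}

Consider the variety of pairs $y=(U,U')$ of solids meeting in a point $x$, with the real structure $(U,U')\mapsto(\overline{U'},\overline U)$.
Each $\alpha$-point gives a real point of it.
We prove the lemma for any set $A$ of $\alpha$-points in a bounded subvariety $Y$, by the induction of Section~\ref{sec:bounded}.
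Let $X$ be the closure of the image of $Y$ in $\PG(V)$, and let $W$ be its span.
By (G1) we may assume $\dim X\geq3$.

\begin{lemma}\label{lem:divisor}
If $X\cap U$ contains a divisor of $X$ for generic $y\in Y$, then $\#A=O(q^2)$.
\end{lemma}

\begin{proof}
Let $\Theta_y$ be the union of these divisors.
By Lemma~\ref{lem:pair}(a), $\Theta_y\cap\Theta_{\hat y}$ is at most a point, both for distinct $y,\hat y\in A$ and for generic pairs.
So no component is fixed.
Moreover, generic $\Theta_y$ and $\Theta_{\hat y}$ share no smooth point of $X$, since they would then share a curve.

Suppose that a component $\Theta$ moves in a family of dimension $j\geq2$.
A family of members of dimension $j-1$ passes through a generic point of $\Theta$, and every other member meets $\Theta$ in a proper closed subset.
By a dimension count, a generic member meets $\Theta$ in a smooth point of $X$, a contradiction.
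So each component depends on one parameter.
Two components of $\Theta_y$ lie in the solid $U$ and share a curve, so they cannot vary independently.
Hence $\Theta_y$ depends on one parameter.
For $y\in A$ the sets $\Theta_y$ are distinct and defined over $K$, and (G2) applies.
\end{proof}

So we may assume that $X\cap U$, and by conjugation $X\cap U'$, has codimension at least $2$ in $X$ for all $y\in Y$.

\begin{lemma}\label{lem:cocycle}
After shrinking $Y$, the set $A$ is linear in $W$.
\end{lemma}

\begin{proof}
We may assume that $Y\to X$ is flat and that $x$ is a real vector-valued function on $Y$.
Fix $\theta\in K\setminus\F_q$, and let $J_y$ act as $\theta$ on $U/x$ and as $\bar\theta$ on $U'/x$.
Put $\beta(y,\hat y)=x\wedge\hat x\wedge J_y\hat x$.
Two $\alpha$-points lie on a common block, so $\beta(y,\hat y)=\mu(y,\hat y)\beta(\hat y,y)$ with a real rational function $\mu$.
The vector $\beta(y,\hat y)$ vanishes only if $\hat x\in U\cup U'$, which happens in codimension at least $2$.
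So $\mu$ is a unit on $Y\times Y$.

For generic $y$, choose a tangent vector $v$ of $X$ at $x$ outside $U\cup U'$.
This is possible at $\alpha$-points, where any real tangent vector will do, and hence generically.
Along an arc through $y$ with $\hat x=x+t^jv+\cdots$, both $\beta(y,\hat y)$ and $\beta(\hat y,y)$ have the leading term $t^{2j}\,x\wedge v\wedge J_yv$.
So $\mu(y,y)=1$.
By (G3), $\mu(y,\hat y)=\mu(y,y_0)/\mu(\hat y,y_0)$ for any fixed $y_0\in A$.
Divide $J_y$ by $\mu(y,y_0)$ and apply Lemma~\ref{lem:linear}.
\end{proof}

If $\dim W=4$, we are done.
The next three lemmas treat the other cases and complete the proof of Lemma~\ref{lem:reduction}.

\begin{lemma}
If $\dim W=5$, then $\#A\leq2(q^2+q+1)$.
\end{lemma}

\begin{proof}
For $x\in A$, the spaces $W/x$ and $J_x(W/x)$ meet nontrivially, so $x$ lies on a block in $W$.
If $\#A>q^2+1$, two points of $A$ lie on the same such block, and Lemma~\ref{lem:sub}(a) gives a real line $L$ which is a subalgebra.
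Each of the $q^2+q+1$ planes $E$ with $L<E<W$ satisfies $\dim(E+E\times E)\leq5$.
At most one of them is a block.
By Lemma~\ref{lem:sub}(b), each of the others contains at most one point of $A$.
\end{proof}

\begin{lemma}
If $\dim W=6$, then $\#A=O(q^2)$.
\end{lemma}

\begin{proof}
The product modulo $W$ is an alternating form $\omega$ on $W$.
Let $W_0$ be its radical.
For $x\in A$, the space $x^\perp$ is a flat of $x$.
By \eqref{eq:flat}, $A$ injects into $\PG(W/W_0)$.
So we may assume that either $W_0=0$, or $W_0$ is a line and $X$ dominates $\PG(W/W_0)$.

\emph{Claim: a generic $\xi\in W$ lies in a subalgebra of dimension $2$ or $3$.}

Let $W_0$ be a line.
Discard the points of $A$ on the block through $W_0$.
Then $W_0\cap U=W_0\cap U'=0$ on $A$, and hence generically.
Take a generic $x\in X$ and a generic point $\hat x$ of a component of $X\cap x^\perp$ dominating the plane $x^\perp/W_0$.
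This component is a divisor, so $\hat x\notin U\cup U'$.
Thus $B=\spn{x,\hat x,x\times\hat x}$ is a plane in $W$, and it is a subalgebra as in Lemma~\ref{lem:sub}.
Being totally isotropic, it meets $W_0$ in a point $r$, and $B=\spn{x,r,x\times r}$.
As $B$ varies with $\hat x$, so does $r$.
The lines $\spn{x,r}$ therefore cover a dense subset of $\PG(W)$.

Let $W_0=0$.
The secant variety of $X$ is $\PG(W)$.
Otherwise it would coincide with the cone over $X$ from any generic point of $X$, so its vertex would contain $X$ and hence $W$.
Therefore the lines through $\xi$ spanned by a subscheme of $X$ of length two form a complete family of positive dimension.
One of them, say $L$, lies in $\xi^\perp$.
Since $J_x$ is quadratic, the identity
\[
x\wedge w\wedge(x\times w)\wedge\bigl(x\times(x\times w)\bigr)=0
\]
holds generically, and hence identically, on the vector bundle $\{(x,w): x\in X,\ w\in x^\perp\}$.
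We apply it at the two points spanning $L$, or at $(x+\delta w,w)$ with $\delta^2=0$ if $L=\spn{x,w}$ is a tangent.
It shows that $L+L\times L$ is a subalgebra.
This proves the claim.

For $\zeta\in Z$, the adjugate of $\Phi(\zeta\wedge\cdot)\colon Z\to V$ has the form $\zeta\otimes h(\zeta)$, where $h\colon Z\to V^*$ is homogeneous of degree $5$ and $h(e)\neq0$.
By the claim, for generic $\xi$ there is $w\notin\spn{\xi}$ with $\xi\times w\in\spn{\xi,w}$.
Then $h(\xi+\lambda e)=0$ for some $\lambda$.
So the coordinates of $h$ have a nonconstant real greatest common divisor $G$.

Choose $x,y\in A$ with $\omega(x,y)\neq0$, let $B$ be their block and put $E=\spn{e,x,y}$.
For $\zeta=\lambda e+sx+ty$, the map $\Phi(\zeta\wedge\cdot)$ has rank $2$ on $E$ and induces $\lambda+sJ_x+tJ_y$ on $Z/E\cong V/B$.
So the zeros of $G$ on $E$ are zeros of $C_1C_2$.
As $G$ is real, Lemma~\ref{lem:pair}(c) gives $\deg G\geq4$.
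The functional $h_1(\zeta)=h(\zeta)/G(\zeta)$ annihilates $\Phi(\zeta\wedge Z)$.
It is not constant since $\Phi$ is surjective, so it is linear in $\zeta$.
Hence
\[
\varphi(\zeta,\eta,\eta')=h_1(\zeta)\bigl(\Phi(\eta\wedge\eta')\bigr)
\]
is a nonzero alternating trilinear form, and $\varphi(e,x,y)\neq0$.

Suppose that $h_1$ is bijective.
It identifies $(V/B)^*$ with the complement $\{\eta:\varphi(\eta,E,E)=0\}$ of $E$.
The map $Z/E\to V/B$ above then becomes an alternating $4\times4$ matrix.
So $C_1C_2$ is a square, which is false.

Hence $Z_0=\ker h_1$ has dimension between $1$ and $4$.
The annihilator $V_0$ of $h_1(Z)$ has the same dimension and contains $\Phi(Z\wedge Z_0)$.
As $e\notin Z_0$, we get $V_0=\Phi(e\wedge Z_0)$, and so $x\times V_0\subseteq V_0+x$.
For $x\in A\setminus V_0$, the space $V_0+x$ is therefore a block or a flat of $x$.
In both cases there are $O(q^2)$ such points.
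The points in $V_0$ are removed by shrinking $Y$.
\end{proof}

\begin{lemma}
The case $W=V$ does not occur.
\end{lemma}

\begin{proof}
Let $x\neq y$ be in $A$, with block $B$, and put $\xi=sx+ty$.
The determinant of $w\mapsto\lambda w+\xi\times w$ on $B/\xi$ is a real quadratic form $C_0(\lambda,s,t)$.
It agrees with $C_1$ and $C_2$ for $st=0$.
So any two of $C_0,C_1,C_2$ differ by a nonzero multiple of $st$.
For $st\neq0$, it follows that $B/\xi$ is a sum of generalized eigenspaces of $\xi\times\cdot$ on $V/\xi$.
This operator has at least three eigenvalues, so $\xi\notin X$.
The same holds for generic $x,y\in X$ and the subalgebra $B=\spn{x,y,x\times y}$.

Thus $B$ is constant on each component of a generic fibre of $(x,y,\xi)\mapsto\xi$.
These components have dimension at least $2\dim X-5$.
They have dimension at most $1$, because $B\not\subseteq X$ and $\xi\notin X$.
So $\dim X=3$, and $B\cap X$ contains a curve through $x$ and an irreducible curve $\Gamma$ through $y$.
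For fixed $x$, the planes $B$ form a family of dimension $2$.

Let $T\leq V/x$ be the tangent space of $X$ at $x$.
Each $B/x$ meets $T$ nontrivially.
The spaces $T\cap U/x$ and $T\cap U'/x$ have equal dimension, as they do at $\alpha$-points.
If they were nonzero, each $B$ would lie in one of the proper subspaces $T+U$ and $T+U'$, and $X$ would not span $V$.
So they are zero, and $B$ is determined by either of the lines $B\cap U$ and $B\cap U'$.

Since $x$ can be moved while $y$ and $B$ stay fixed, $x$ is not a singular point of $\Gamma$.
Also, $\Gamma$ is not the line $\spn{x,y}$.
Hence $\Gamma$ meets $B\cap U$ or $B\cap U'$ in a point other than $x$.
As $B$ varies, these points fill a surface in $X\cap U$ or $X\cap U'$.
This was excluded after Lemma~\ref{lem:divisor}.
\end{proof}

\subsection{A bound for cliques}
In this and the next subsection, $q$ is odd and $\chi$ is the quadratic character.
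Let $\Delta$ be a function on $Y\times Y$ such that no $\Delta(y,\cdot)$ is identically zero.
We call $y,y'$ \emph{equivalent} if $\Delta(y,\cdot)\Delta(y',\cdot)$ is a square in $\Fb(Y)$.

\begin{lemma}\label{lem:clique}
Let $Y$ be a bounded real smooth irreducible affine variety of dimension $d\leq5$.
Let $\Delta$ be a bounded real regular function as above whose equivalence classes have dimension at most $5-d$.
Let $A\subseteq Y(\F_q)$ satisfy $\chi(\Delta(y,y'))=-1$ for all $y\neq y'$ in $A$.
If every bounded proper closed subset of $Y$ contains $O(q^{5/2+\varepsilon/2})$ points of $A$, then $\#A=O(q^{5/2+\varepsilon})$.
\end{lemma}

\begin{proof}
Fix an integer $m\geq50/\varepsilon$ and put $n=20m$.

\emph{Step 1: the tuples $(y_1,\dots,y_{2m})$ for which $\prod_i\Delta(y_i,\cdot)$ is a square form a set of dimension at most $5m$.}
Take a generic point of a component of this set, and write $\operatorname{td}$ for the transcendence degree over $\Fb$.
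Let $D_i$ be the finite set of prime divisors of $Y$ along which $\Delta(y_i,\cdot)$ has odd order.
As $Y$ has only finitely many \'etale double covers, $D_i$ leaves finitely many possibilities for the class of $y_i$.
So $\operatorname{td}(y_i)-\operatorname{td}(D_i)\leq5-d$.
Write $D_i=D_i^-\cup D_i^+$, where $D_i^-$ and $D_i^+$ consist of the divisors which also occur for a smaller and for a larger index.
Adjoining the $y_i$ in increasing and in decreasing order gives
\begin{align*}
2\operatorname{td}(y_1,\dots,y_{2m})
&\leq\sum_i\bigl(2\operatorname{td}(y_i)-\operatorname{td}(D_i^-)-\operatorname{td}(D_i^+)\bigr)\\
&\leq\sum_i\bigl(2\operatorname{td}(y_i)-\operatorname{td}(D_i)\bigr)\leq10m .
\end{align*}

\emph{Step 2: stratification.}
For a power $Q$ of $q$ and $\mathbf a\in Y(\F_Q)^n$, put
\[
S_Q(\mathbf a)=\sum_{y\in Y(\F_Q)}\prod_{j=1}^n\chi\bigl(\Delta(y,a_j)\bigr).
\]
By Step 1 and (G1), applied to double covers of $Y$,
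\begin{equation}\label{eq:moment}
\sum_{\mathbf a}S_Q(\mathbf a)^{2m}
=\sum_{y_1,\dots,y_{2m}}\Bigl(\sum_{a}\chi\Bigl(\prod_i\Delta(y_i,a)\Bigr)\Bigr)^{n}
=O(Q^{dn+5m}),
\end{equation}
since the tuples with a non-square product contribute $O(Q^{2md+dn-n/2})$.

Following \cite{Xu}, we turn this into a pointwise bound.
By the trace formula, $S_Q$ is the alternating sum of the Frobenius traces on the higher direct images with compact support of a Kummer sheaf.
These sheaves are constructible on the universal family of data $(Y,\Delta,\mathbf a)$ over $\mathbb Z[1/2]$.
So $Y^n$ has a bounded stratification into smooth pieces on which they are lisse of bounded rank.
By Deligne \cite[3.3.1, 3.4.1]{Deligne}, their irreducible constituents are pure of integer weights.

Consider a real irreducible stratum of codimension $c<m$.
Cancel isomorphic constituents of opposite sign, and let $w$ be the largest remaining weight, if any remains.
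The sum of $|S_Q|^2$ over the stratum, divided by $Q^{dn-c+w}$, has positive upper limit.
Indeed, its main term comes from the top cohomology, and by Schur's lemma this term has positive mean over the powers $Q$ of $q$.
H\"older's inequality and \eqref{eq:moment} now give $mw-c\leq5m$, so $w\leq5$.
Hence $S_q(\mathbf a)=O(q^{5/2})$ outside a bounded set $\mathcal B\subseteq Y^n$ of codimension at least $m$.

\emph{Step 3: summation over $A$.}
Suppose that $\#A>q^{5/2+\varepsilon}$.
Then a bounded proper closed subset of $Y$ contains a fraction $O(q^{-\varepsilon/2})$ of $A$.
Split $\mathcal B$ into $O(1)$ pieces on which the successive coordinate projections have fibres of constant dimension.
On each piece, at least $m/5$ of these dimensions are less than $d$.
So $\mathcal B$ contains a fraction $O(q^{-\varepsilon m/10})=O(q^{-5})$ of $A^n$.
As $n$ is even,
\[
\#A\,(\#A-2)^n\leq\sum_{y\in Y(\F_q)}\Bigl(\sum_{a\in A}\chi(\Delta(y,a))\Bigr)^n
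=\sum_{\mathbf a\in A^n}S_q(\mathbf a)=O\bigl(q^{5/2}(\#A)^n\bigr).
\]
This gives $\#A=O(q^{5/2})$.
\end{proof}

\subsection{Linear sets in a solid}
Let $A$ be a linear set in a solid $S$, so that $Z=S\oplus\spn e$ has dimension $5$.
A plane $E\leq S$ is \emph{special} if $\dim(E+E\times E)\leq5$.
Fix a real plane $T\leq S$ and an affine chart $x_0+T$ of $\PG(S)$.
We discard the points of $A$ in $T$, and those on the block in $S$ if there is one.
By Lemma~\ref{lem:sub}(b), a real special plane now contains at most one point of $A$.
If $\#A\geq2$, the special planes therefore form a proper closed subset of the dual space of $S$.
So we may also discard the $O(q^2)$ points of $A$ on real special planes.

For $x\in A$ we have $V=S+x\times S$.
So $\Phi$ is surjective and $N=\ker\Phi$ has dimension $3$.
Moreover $U_x=\Phi(u\wedge Z)$ and $U'_x=\Phi(\bar u\wedge Z)$, where $u=x+ze$ and $-z$ is an eigenvalue of $J_x$.
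Thus $A$ becomes a set of real points of the $5$-dimensional variety of pairs
\[
y=(u,u')=(x+ze,\;x+z'e),\quad x\in x_0+T,\quad z\neq z',\quad \Phi(u\wedge Z)+\Phi(u'\wedge Z)=V,
\]
with the real structure $\sigma(u,u')=(\overline{u'},\bar u)$.
We start the induction of Section~\ref{sec:bounded} afresh, with $A$ dense in a bounded subvariety $Y$ of dimension $d$.
By (G1) we may assume that $Y$ dominates $\PG(S)$, so $d\in\{3,4,5\}$.

\paragraph{Coordinates at a point $y$.}
Identify $V/x$ with $T\oplus T$ by $(v_1,v_2)\mapsto\Phi(u\wedge v_1+u'\wedge v_2)$, and identify $\bigwedge^2T$ with $T^*$.
The restriction of $\Phi$ to $\bigwedge^2T$ then has two components $a,a'\colon T^*\to T$.
They define quadratic forms $g(h)=h(ah)$ and $g'(h)=h(a'h)$, whose common zeros we call \emph{base points}.
The projection of $N$ to $\bigwedge^2T$ is bijective, and we write $\omega_h\in N$ for the preimage of $h$.
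The plane $E=x+\ker h$ is special if and only if $\omega_h\in\bigwedge^2(E+e)$, that is, if and only if $h$ is a base point.
This is the case whenever $\omega_h$ is decomposable.

For $y\in A$ we have $g'=\bar g$, and there is no real base point.
A common component, a common singular point, or a pair of conjugate double lines would give one.
So for $y\in A$, and after shrinking for all $y\in Y$:
\begin{itemize}
\item there are finitely many base points;
\item the generic conic of the pencil $\spn{g,g'}$ is smooth;
\item $g$ and $g'$ have rank at least $2$.
\end{itemize}
It follows that the special planes form a family of dimension at most $1$.
Also, $\PG(N)$ has finitely many decomposable points, and none of them is real.

Write a second point of $Y$ as $\hat y=(w,w')$, where
\[
w=v+\lambda u+\lambda'u',\qquad w'=w+\tau(u-u'),\qquad v=\hat x-x,\quad\lambda+\lambda'=1,\quad\tau\neq0 .
\]
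For $v\neq0$, the role of the common block is played by $B=\Phi(\bigwedge^2\spn{u,u',v})$, and $V/B=T/v\oplus T/v$.
So $r_1,r_2$ and $\Delta(y,\hat y)$ are defined as before.
Put $s_i=r_i-1$.
On $T/v$ consider
\[
M=\lambda+a(v\wedge\cdot),\qquad M'=\lambda'+a'(v\wedge\cdot).
\]
Put $R=\det M'$ and $R'=\det(M+\tau)$, and define $c_1,c_2$ by
\[
P(\rho)=\det\bigl(\rho(M'-\tau)M-M'(M+\tau)\bigr)=c_2\rho^2-c_1\rho+RR' .
\]
The coefficients are polynomials in $v,\lambda,\lambda',\tau$.

\begin{lemma}\label{lem:formulas}
\begin{enumerate}[(a)]
\item $P(1)=\tau^2\det(M+M')$ is never zero, and
\[
s_1+s_2=\frac{c_1-2RR'}{P(1)},\qquad s_1s_2=\frac{RR'}{P(1)},\qquad\Delta=\frac{c_1^2-4c_2RR'}{P(1)^2}.
\]
For distinct $y,\hat y\in A$ we have $R\neq0$.
\item If $v\neq0$ and $R=R'=c_1=0$, then $x$ and $\hat x$ lie in a common special plane.
\item $(c_1^2-4c_2RR')/\tau^2$ is a polynomial of degree at most $2$ in $\tau$. Up to a nonzero constant, its discriminant is
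\[
\det M\cdot\det M'\cdot\det(M+M')\cdot\det(MM'-M'M).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The four lines in $V/B$ are the two summands and the images of $(M,M')$ and $(M+\tau,M'-\tau)$.
The last two are complementary, so $P(1)\neq0$.
Generically they are the graphs of $G=M'M^{-1}$ and $G'=(M'-\tau)(M+\tau)^{-1}$.
Then $\pi_x\pi_{\hat x}$ acts on the first summand as $(1-G'^{-1}G)^{-1}$.
So $r_i=1/(1-\rho_i)$, where $\rho_1,\rho_2$ are the roots of $P$.
The last assertion is Lemma~\ref{lem:pair}(a).

(b) If $M'$ and $M+\tau$ are singular, then $\adj(M'-\tau)M'=-\tau M'$ and $(M+\tau)\adj M=-\tau(M+\tau)$.
Hence $c_1=\tau^2\tr(M'(M+\tau))$.
Two singular $2\times2$ matrices whose product has trace zero have a common eigenvector $\tilde v$.
Then $v\wedge\tilde v$ is a base point.

(c) We may assume that $I=M^{-1}$ and $I'=M'^{-1}$ exist.
Then
\[
P(\rho)=\det M\det M'\cdot\det\bigl(\rho(1-\tau I')-(1+\tau I)\bigr).
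\]
Take Gram determinants with respect to the polar form of $\det$.
The discriminant of the last factor is $-\tau^2\operatorname{Gram}(1+\tau I,\,I+I')$.
As a polynomial in $\tau$, this Gram determinant has discriminant $-8\det(I+I')\operatorname{Gram}(1,I,I')$.
Finally, $\operatorname{Gram}(1,I,I')=2\det(II'-I'I)$.
\end{proof}

\paragraph{A family of planes in $Z$.}
Identify $V^*$ with the space of alternating forms on $Z$ which annihilate $N$.
If $f\in V^*$ has rank $2$, its radical is a plane $\Pi_f$.
If $\dim\Phi(w\wedge Z)=4$, the forms with $w$ in their radical make up a space of dimension $3$.
Those of rank $2$ are the zeros of a Pfaffian, which is a conic $C_w$.
If $C_w$ contains no line, two of its planes meet only in $w$.

For $w=u$, these forms are the functionals $(0,h)$ on $T\oplus T$, and $C_u$ is given by $g'(h)=0$.
The corresponding plane $\Pi_h$ projects from $e$ onto $x+\ker h$.
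The other points of $\spn{u,u'}$ give the other conics of the pencil.
As a quadratic form in $w$, the function $R$ defines the union of the planes $\Pi_h$.
If $C_u$ is smooth, this is a cone of rank $4$ with vertex $u$, and the $\Pi_h$ form one of its rulings.

Let $Z^\circ\subseteq\PG(Z)$ be the open set where $C_w$ is a reduced conic.
It contains $u(Y)$.
The conic bundle $\cI=\{(w,f):f\in C_w\}$ over $Z^\circ$ is irreducible of dimension $5$.
It is normal, being a hypersurface in a smooth variety which is regular in codimension $1$.
It is also open in a bundle of projective planes over the scheme of forms of rank $2$.
Hence its image $\cV$ in $\PG(V^*)$ is a normal irreducible threefold.
The map $\cI\times_{Z^\circ}\cI\to\cV\times\cV$ is generically injective, and both sides have dimension $6$.
So two generic points of $\cV$ lie on exactly one conic $C_w$.

Let $\Sigma$ be the closure of $u(Y)$.
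For $d=3$ it is a hypersurface.
For $d=4$ it is $\PG(Z)$, since otherwise $z$, and by conjugation $z'$, would be algebraic over $x$.
For $d\leq4$ we call $Y$ \emph{transversal} if $d=4$, or if $d=3$ and the tangent hyperplane $T_u\Sigma$ at a generic point contains no plane $\Pi_f$ with $f\in C_u$.

\begin{lemma}\label{lem:irreducible}
Let $Y$ be transversal.
Then $C_u$ is smooth for generic $u\in\Sigma$.
Let $Y_1$ be irreducible and $Y_1\to\Sigma$ dominant and generically finite.
After shrinking $Y_1$, the preimage of $\Pi_f$ in $Y_1$ is irreducible of codimension $2$ for generic $f\in\cV$.
\end{lemma}

\begin{proof}
Purely inseparable maps are generically homeomorphisms, so we may assume that $Y_1\to\Sigma$ is \'etale.
By transversality, after shrinking, $\cI_1=Y_1\times_{Z^\circ}\cI$ is smooth over $\cV$, and so it is normal.
A bundle of line pairs is not normal.
Hence the generic conic is smooth and $\cI_1$ is irreducible.

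Let $\tilde\cV$ be the normalization of $\cV$ in the algebraic closure of $\Fb(\cV)$ in $\Fb(\cI_1)$.
The smooth map $\cI_1\to\cV$ has \'etale local sections through every point, and $\cV$ is normal.
So $\tilde\cV\to\cV$ is \'etale on the image of $\cI_1$.
We have to show that its degree is $1$.

Each point of $Y_1$ gives a lift of a conic $C_u$ to the \'etale locus of $\tilde\cV$.
Lifts along an \'etale map deform uniquely, so the scheme of all such lifts is \'etale over $Z^\circ$.
Being nonempty, it has dimension $4$.
The pairs of points on lifted conics thus fill a set of dimension $6$, which is dense in $\tilde\cV\times\tilde\cV$.
So for generic $f,f'\in\cV$, every preimage of $f$ is joined to every preimage of $f'$ by a lift of the unique conic through $f$ and $f'$.
A lift is determined by its value at $f$.
Hence $f'$ has only one preimage.
\end{proof}

For transversal $Y$, let $\cE$ be the closure of the set of pairs $(y,\hat y)$ such that $u$ and $w$ lie in a common generic plane $\Pi_f$.
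Define $\cE'$ in the same way with $u$ and $w'$.
By Lemma~\ref{lem:irreducible} and its conjugate, these are prime divisors of $Y\times Y$.

\begin{lemma}\label{lem:order}
Let $Y$ be transversal and $y$ generic.
Then $R$ vanishes to odd order along the fibre $\cE_y$, and $R'$ and $c_1$ do not both vanish on it.
The same holds for $\cE'$ with the roles of $w$ and $w'$ exchanged.
\end{lemma}

\begin{proof}
At a generic point $w\in\Pi_f\cap\Sigma$, the cone $R=0$ is smooth and its tangent hyperplane contains $\Pi_f$.
By transversality, $R$ has a simple zero on $\Sigma$ there.
Its order on $Y$ is then a power of the characteristic, which is odd.

Suppose that $R'=c_1=0$ on $\cE$.
Fix generic $f$ and $\hat y$ with $w\in\Pi_f$.
Only finitely many special planes pass through $\hat x$.
By Lemma~\ref{lem:formulas}(b), $u^{-1}(\Pi_f)$ projects into one of them, say $E$.
For $d=4$ this makes a generic point of $C_u$ a base point, which is false.
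For $d=3$, the tangent lines $\Pi_f\cap T_u\Sigma$ with $f\in C_u$ generate an irreducible quadratic cone spanning $T_u\Sigma$.
Infinitely many of them lie in $E+e$, for one of the special planes $E=x+\ker h$ through $x$.
So $T_u\Sigma=E+e$ contains $\Pi_h$, contrary to transversality.
The proof for $\cE'$ is identical.
\end{proof}

We can now treat the case in which the character carries no information.

\begin{lemma}\label{lem:split}
If $d\leq4$ and all points of $Y$ are equivalent, then $\#A=O(q^2)$.
\end{lemma}

\begin{proof}
Fix a non-square $\nu\in\F_q$ and put $\delta=\Delta(y_0,\cdot)$ with $y_0\in A$.
By the hypothesis and symmetry, $\Delta(y,\hat y)\delta(y)\delta(\hat y)$ is a square over $\Fb$.
Evaluation at a generic pair from $A$ shows that it is $\nu$ times the square of a real function.
The points of $A\setminus\{y_0\}$ lift to real points of the cover $t^2=\nu\delta(y)$.
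After shrinking, we replace $Y$ by a component of this \'etale cover.
Lemmas~\ref{lem:irreducible} and~\ref{lem:order} apply to it unchanged.
Now $s_1,s_2$ are regular functions on $Y\times Y$, defined over $K$ and exchanged by $\sigma$.

\emph{Case 1: $Y$ is transversal.}
The orders of $s_1$ and $s_2$ along $\cE$ are different.
Otherwise both are positive and their sum is even.
By Lemma~\ref{lem:formulas}(a) this forces $c_1=R'=0$ on $\cE$, contrary to Lemma~\ref{lem:order}.
Exchanging $w$ and $w'$ replaces $r_i$ by $1-r_i$, so the orders of $r_1$ and $r_2$ along $\cE'$ are different, too.
Let $\iota$ exchange the two factors of $Y\times Y$.
It preserves $\cE$ and $\{r_1,r_2\}$, so it fixes $r_1$ and $r_2$.
But then $\sigma\iota$ preserves $\cE'$ and exchanges $r_1$ and $r_2$, a contradiction.

\smallskip
In the remaining cases $d=3$, and $T_u\Sigma$ contains a plane $\Pi_h$.
We may assume that $Y\to\PG(S)$ has finite fibres.
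Fix $y\in A$ and expand in $\hat y$ at $\hat y=y$.
The functions $v$, $\lambda'$ and $\mu=\lambda+\tau$ vanish there, and $P(1)=1$.
The map $\sigma$ exchanges $\lambda'$ with $\mu$, and $M'$ with $\tilde M=M+\tau$.
The function $c_1$ equals $\tr(M'\tilde M)$ up to terms of order $3$.
So $s_1$ and $s_2$ vanish to order at least $2$.
Their quadratic parts $\gamma,\bar\gamma$ satisfy
\begin{equation}\label{eq:leading}
\gamma+\bar\gamma=\tr(M'\tilde M),\qquad\gamma\bar\gamma=\det M'\det\tilde M,
\end{equation}
where $M'$ and $\tilde M$ now stand for their linear parts on the tangent space of $Y$.

\emph{Case 2: $e\in T_u\Sigma$ generically.}
Then $T_u\Sigma=\Pi_h+e$, and $h$ is not real.
The differential of $Y\to\PG(S)$ has its image in $\ker h\cap\ker\bar h$.
So $\lambda'$, $\mu$ and a real coordinate $t$ of $v$ are local parameters.
Modulo $t$, the quadratic parts of $R$, $R'$ and $s_1$ are $\lambda'^2$, $\mu^2$ and $\lambda'\mu$.

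The completed local ring is factorial.
In it, $s_1$ divides $RR'$ but neither $R$ nor $R'$.
So $s_1$ has two prime factors, whose linear parts are $\lambda'$ and $\mu$ modulo $t$.
The first one, $\psi$, can be taken over $K$, and it divides $R$.
The equations $\psi=\sigma\psi=0$ define a smooth real formal curve on which $R$, $R'$, $s_1$ and $s_2$ vanish.
By Lemma~\ref{lem:formulas}(b), it lies over a special plane $E$ through $x$.
Being real, it lies over the real line $E\cap\bar E$.

So $R$ vanishes on a component through $y$ of the preimage of this line.
By Lemma~\ref{lem:formulas}(a), this component contains no other point of $A$.
The intersections of two special planes form a family of dimension at most $2$.
Hence there are $O(q^2)$ such components.

\emph{Case 3: $e\notin T_u\Sigma$ generically.}
Now we may assume that $Y\to\PG(S)$ is \'etale, and the linear part of $\lambda'$ is a linear form in $v$.
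Define a bilinear form on $T^*$ by
\[
b(h,v\wedge\tilde v)=h\bigl(a'(v\wedge\tilde v)+\lambda'(v)\tilde v-\lambda'(\tilde v)v\bigr).
\]
Thus $b$ describes $\Phi$ modulo $U_x$ on pairs of vectors of $T_u\Sigma$.
The inclusion $\Pi_h\leq T_u\Sigma$ gives $b(h,\cdot)=0$.
The restrictions of $b$ and of $b^*=-\bar b^{\top}$ to $v^\perp$ represent $M'$ and $\adj\tilde M$.
Hence
\[
H(s,t):=v^\top\adj(sb+tb^*)\,v=s^2\det M'+st\tr(M'\tilde M)+t^2\det\tilde M .
\]
The quadratic form of $sb+tb^*$ is $sg'-tg$, which is nondegenerate for generic $(s,t)$.
If $H(s,t)$ vanishes for all $v$, the adjugate is alternating and therefore zero, so $sb+tb^*$ has rank at most $1$.

If $b$ had rank $1$, then \eqref{eq:leading} would give $H=0$, contradicting nondegeneracy.
So $b$ has rank $2$, and $\det M'=h(v)k(v)$, where $k$ spans the right kernel.
The points $h$ and $k$ lie on $g'=0$, so they are not real.
By \eqref{eq:leading}, after exchanging $\gamma$ and $\bar\gamma$ if necessary, $\gamma=ch\bar k$ or $\gamma=chk$, with $c\bar c=1$.

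If $\gamma=ch\bar k$, then $H=(sh+\bar ct\bar h)(sk+ct\bar k)$.
For an invertible matrix with nondegenerate symmetric part, the adjugate has nondegenerate symmetric part as well.
So the generic member $sb+tb^*$ is singular, and its two kernels are the two factors of $H$.
These sweep out the real lines $\spn{h,\bar h}$ and $\spn{k,\bar k}$.
The left kernel of one member and the right kernel of another are orthogonal for the whole pencil.
So a real common point of the two lines is a base point, a contradiction.

Hence $\gamma=chk$ and $H(-c,1)=0$, so $b_1=b^*-cb$ has rank at most $1$.
As $b^*=cb+b_1$ is singular, $b_1(h,k)=0$.
So $b$ and $b^*$ share a left or a right kernel.
Either way, $h=\bar k$ as points.
Therefore $h$ and $k$ are distinct base points, for $y\in A$ and hence for generic $y$.

Put $E=x+\ker k$.
The equation $b(\cdot,k)=0$ says that $T_u\Sigma\cap(E+e)$ is the plane with Pl\"ucker vector $u\wedge\omega_k$.
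The special planes depend on one parameter, so $E$ is constant on the preimage of $E$ near a generic $y$.
If $\omega_k$ had rank $4$, the image of this preimage under $u$ would be an integral surface of the contact structure defined by $\omega_k$ on $\PG(E+e)$.
In odd characteristic there is no such surface.
So $\omega_k$ is the Pl\"ucker vector of a line $L\leq T_u\Sigma$.
There are finitely many such lines, so we may assume that $L$ does not depend on $y$.
Likewise $\omega_h$ belongs to $\bar L$.
The lines $L$ and $\bar L$ are skew, since $\PG(N)$ has no real decomposable point.
Write $N=\spn{\omega_k,\omega_h,\omega}$ with $\omega$ real.

Consider the pencil of linear forms $\eta$ on $Z$ which vanish on $\bar L+e$.
We claim that the contraction $\eta\mapsto\omega(\eta,\cdot)$ maps it injectively to $Z/L$.
Otherwise some $\eta\neq0$ over $K$ contracts $N$ into $L\cap\ker\eta$.
If $\eta(L)\neq0$, then $N\cap\bigwedge^2\ker\eta$ has dimension at least $2$.
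It meets its conjugate in a nonzero real subspace of $\bigwedge^2(\ker\eta\cap\ker\bar\eta)$, all of whose elements are decomposable.
If $\eta(L)=0$, we may take $\eta$ real.
Then it contracts $N$ into $L\cap\bar L=0$, so $N\leq\bigwedge^2\ker\eta$, and (G4) gives a real decomposable element.
Both conclusions are false, which proves the claim.
The image of the pencil is thus a line $L_\infty$ of the plane $Z/L$.

Suppose that $\Sigma$ is not the hyperplane over $L_\infty$.
Choose affine coordinates $\xi_1,\xi_2$ on $\PG(Z/L)\setminus L_\infty$.
Write $T_u\Sigma=\ker\zeta$ and $\Pi_h+e=\bar L+\spn{u,e}=\ker\eta$.
The form $\zeta\wedge\eta$ has radical $\Pi_h$, so it lies in $V^*$ and annihilates $\omega$.
Hence $T_u\Sigma$ contains both $L$ and $\omega(\eta,\cdot)$.
This means that $d\xi_2=\kappa\,d\xi_1$ on $\Sigma$, where $\kappa$ is a projective parameter of $\eta$ in the pencil.
It follows that $d\kappa\wedge d\xi_1=0$ on $\Sigma$.
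But the kernels of $d\kappa$ and $d\xi_1$ in $T_u\Sigma$ are the planes $\Pi_h$ and $u+L$, which differ because $h\neq k$.

So $\Sigma$ is the hyperplane over $L_\infty$, and for $y\in A$ the plane $u+L$ is one of $q^2+1$ planes over $K$.
The solid $U_x$ contains the line $\Phi(\bigwedge^2(u+L))$.
By Lemma~\ref{lem:pair}(a), distinct points of $A$ give distinct planes.
\end{proof}

\begin{lemma}\label{lem:classes}
After shrinking $Y$, either all equivalence classes have dimension at most $5-d$, or $\#A=O(q^2)$.
\end{lemma}

\begin{proof}
For $d=3$ this follows from Lemma~\ref{lem:split}.

Let $d=5$.
We may assume that $C_u$ and $C_{u'}$ are smooth.
For equivalent points, the polynomials of Lemma~\ref{lem:formulas}(c) are proportional over the function field of $w$, after rescaling $\tau$.
So their discriminants agree up to a square.
The factors $\det(M+M')$ and $\det(MM'-M'M)$ are nonzero and depend only on $\hat x$.
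The factors $\det M'$ and $\det M$ are irreducible cones with vertices $u$ and $u'$.
So the class determines $\{u,u'\}$ and is finite.

Let $d=4$, and assume that $u\colon Y\to\PG(Z)$ has finite fibres.
Suppose that a generic $y$ lies on a component $\Psi$ of its class with $\dim\Psi\geq2$.

First assume that the conics $C_{u(y_1)}$ with $y_1\in\Psi$ are not dense in $\cV$.
For generic $y_1$, a generic plane $\Pi_f$ through $u(y_1)$ then meets $u(\Psi)$ in codimension at most $1$.
These planes meet each other only in $u(y_1)$, so they cover $u(\Psi)$.
Hence $R$ vanishes on $\Psi\times\Psi$, and $\Psi$ contains at most one point of $A$.
After shrinking, this holds for all components of all classes.
The classes depend on at most two parameters, so $\#A=O(q^2)$ by (G2).

Now assume that these conics are dense in $\cV$.
For generic $y_1\in\Psi$, the function $\Delta(y,\cdot)$ does not vanish on $\cE_{y_1}$.
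So $\Delta(y_1,\cdot)$ has even order along this divisor.
In its numerator $c_1^2-4c_2RR'$, the first term has the smaller order.
This is clear if $c_1\neq0$ on $\cE_{y_1}$.
Otherwise $c_2=P(1)\neq0$ there, and the second term has odd order by Lemma~\ref{lem:order}.
Therefore $\Delta(y_1,\cdot)$ is a square in the completion along $\cE_{y_1}$, and $\Delta(y,\cdot)$ restricts to a square on $\cE_{y_1}$.
It is thus a square on $u^{-1}(\Pi_f)$ for generic $f\in\cV$.
By Lemma~\ref{lem:irreducible}, the double cover $t^2=\Delta(y,\cdot)$ of $Y$ cannot be irreducible.
So all generic points are equivalent, and Lemma~\ref{lem:split} applies.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:structure}]
Theorem~\ref{thm:structure} is contained in Lemma~\ref{lem:reduction}.
By the same lemma, it suffices to prove the bound of Theorem~\ref{thm:count} for a linear set $A$ in a solid.
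We run the induction on $\dim Y$ of the previous subsection for all $\varepsilon>0$ at once.
By Lemma~\ref{lem:classes}, we may assume that all classes have dimension at most $5-d$.
Lemma~\ref{lem:pair}(b) and the induction hypothesis for $\varepsilon/2$ supply the other hypotheses of Lemma~\ref{lem:clique}.
Hence $\#A=O(q^{5/2+\varepsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Here we work over $\F_q$ only.
Suppose that all points of the solid $S$ are $\alpha$-points, and fix a vector $x$ and an operator $J_x$ for each of them.
For $x\neq y$ we have $J_xy\equiv-\mu(x,y)J_yx$ modulo $\spn{x,y}$, with $\mu(x,y)\in\F_q^*$.

Let $E\leq S$ be a plane which is not a block.
Send each line of $E$ to the point of $V/E$ spanned by its block.
Every pencil is mapped projectively onto a line.
By the fundamental theorem of projective geometry, the map is induced by a linear injection $\psi\colon\bigwedge^2E\to V/E$.
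So $J_xy\equiv c_x\psi(x\wedge y)$ modulo $E$ with $c_x\neq0$, and $\mu(x,y)=c_x/c_y$ on $E$.
Choose a point $x_0$ of $S$ on no block in $S$, and rescale the $J_x$ such that $\mu(x,x_0)=1$.
The planes through $x_0$ then show that $\mu=1$ everywhere.

Call a point \emph{good} if it has no zero coordinate in a fixed basis of $S$.
By Lemma~\ref{lem:linear}, the $(q-1)^3$ good points form a linear set.
For any other point $x$, every good point is an eigenvector of the map $w\mapsto J_xw-x\times w$ on $S/x$.
If this map were not scalar, the good points would lie in the union of a plane and a line.
Such a union contains at most $(q-1)^2+(q-1)$ good points, which is too few for $q\geq3$.
So the set of all points of $S$ is linear.
In particular, $\spn{x,y,x\times y}$ is a block for all $x\neq y$, and no line is a subalgebra.

The kernel of $\bigwedge^2S\to V/S$ has dimension at least $3$.
By (G4) it contains some $x\wedge y\neq0$.
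The block through $x$ and $y$ then lies in $S$.
By Lemma~\ref{lem:sub}(a) some line is a subalgebra, a contradiction.
\end{proof}

\begin{remark}
The natural target is the bound $O(q^2)$ for all $q$, which we have not reached.
By Theorem~\ref{thm:structure}, it would suffice to prove it for the $\alpha$-points in one solid.
Our treatment of solids needs odd characteristic, and the exponent $5/2$ is the square-root bound for a parameter space of dimension $5$.
\end{remark}

\end{document}
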